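\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rp}{\overline{\mathbb{R}}_+}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SO}{\mathcal{S}_{\mathcal{O}}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\dbar}{d\hspace*{-0.08em}\bar{}\hspace*{0.1em}}

\begin{document}
\title{A Kernel Proof of the Mellin-Edge Quantisation\\ for Corner Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Schulze and Wei: on a wedge whose model cone has a base with edge, the edge quantisation and the Mellin-edge quantisation of a corner-degenerate symbol differ by a flat Green symbol. The kernel of the difference is the kernel of the Fourier quantisation multiplied by one explicit scalar function. A pointwise estimate shows that this product is smooth and rapidly decreasing at all ends of the cone. The symbol estimates, the classical expansion and the formula for the principal edge symbol then follow from an exact homogeneity.
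\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Near its smallest stratum, a corner manifold of singularity order $2$ is modelled on a wedge $B^\Delta\times\Sigma$. Here $\Sigma\subseteq\R^d$ is open, and $B^\Delta$ is the cone over a compact manifold $B$ which has an edge $Y$ of its own. Pseudo-differential operators on the wedge are generated by amplitude functions $a(v,\zeta)$, $(v,\zeta)\in\Sigma\times\R^d$, whose values are operators on $B^\wedge=\R_+\times B$. There are two ways to produce such a function from a degenerate symbol. The edge quantisation uses the Mellin transform in the axial variable $t$ where $t|\zeta|$ is small, and the Fourier transform where $t|\zeta|$ is large. The Mellin-edge quantisation uses the Mellin transform throughout.

For a smooth base the first rule belongs to Schulze's edge calculus \cite{S}. The second is due to Gil, Schulze and Seiler \cite{GSS}, who showed that the two agree modulo flat Green symbols. Schulze and Wei \cite[Theorem 3.3]{SW} extended this to a base with edge, and theirs is the only proof of the corner result known to us. It splits the difference into three terms. Two of them are estimated in Mellin Sobolev spaces and transferred to the spaces on the infinite cone by a growth comparing theorem. That theorem rests on descriptions of the corner norms by differential operators, on duality and on interpolation. The third term requires a norm growth theorem for the edge algebra and a tensor product expansion.

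The purpose of this article is a proof which needs none of these tools. We keep the difference in one piece and write down its Schwartz kernel, cf.\ \eqref{K}. The cut-off functions combine into a single factor which vanishes near $t=0$ and near $t'=0$ and is flat on the diagonal $t=t'$. This permits arbitrarily many integrations by parts in the covariable of $t$. Each of them gains one order and one power of the distance to $Y$, so the kernel is a flat Schwartz function. Such a kernel acts between any two corner spaces, and no comparison of the spaces is needed. Finally, one additional parameter makes the whole family exactly homogeneous, which reduces the symbol estimates to continuity on a compact set.

The individual devices have precedents. The relation \eqref{MQ} between the Fourier and the Mellin operator, and integration by parts off the diagonal, are used in \cite{GSS} and \cite{SW}. Working with kernels in the variable $t'/t$ is the method of Melrose \cite{Me} and Mazzeo \cite{Ma}; see \cite{LS} for a comparison with the cone algebra. For a smooth base, Green symbols are described by kernels in \cite{SV}. That classical symbols are restrictions of homogeneous functions of one more variable is the subject of Couchet and Yuncken \cite{CY}, see also \cite{DS}; Lemma \ref{crit} is a twisted version of the easy direction. We prove what we use of these ideas.

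Section 1 contains the kernel estimate over $B$. In Section 2 we recall the corner spaces and give a criterion for flat Green symbols. In Section 3 we state the theorem and reduce it to a property of one kernel, which is verified in Section 4. As in \cite[Section 3]{SW}, the theorem concerns the families that remain after the smoothing terms of the edge algebra have been split off. Section 5, which is not needed for the proof, shows that this convention cannot be dropped.

\section{Parameter-dependent families on a manifold with edge}

Let $B$ be a compact manifold with edge $Y$, $q=\dim Y$, and let $\B$ be its stretched manifold. This is a compact smooth manifold with boundary whose interior is $B\setminus Y$. Near $\partial\B$ it has wedge charts with variables $(r,x,y)\in\Rp\times X\times\R^q$, where $X$ is a closed manifold of dimension $n$. We set $b=\dim B$ and extend $r$ to a smooth function on $\B$, positive in the interior. The case $Y=\emptyset$, with $r=1$, is admitted. Points of $\B$ are denoted by $\x$. Kernels refer to a smooth positive density $d\x$ on $\B$, and derivatives to a fixed finite system of compact coordinate patches of $\B$.

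As usual $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $[\xi]$ is a smooth positive function equal to $|\xi|$ for large $|\xi|$. A cut-off function is a real $\omega\in C_0^\infty(\Rp)$ equal to $1$ near $0$; then $1-\omega$ is an excision function. The relation $\varphi\prec\varphi'$ means $\varphi'=1$ on $\operatorname{supp}\varphi$. We write $\Op$ for the Fourier quantisation and
\[
\op_M^\gamma(f)u(r)=\int_{\Gamma_{1/2-\gamma}}\int_0^\infty (r'/r)^{z}f(r,z)u(r')\frac{dr'}{r'}\,\dbar z,
\]
where $\Gamma_\beta=\{\operatorname{Re}z=\beta\}$ and $\dbar z=(2\pi i)^{-1}dz$.

By $L^m_{\rm cl}(X;\R^l)$ we denote the classical pseudo-differential operators on $X$ with parameter $\lambda\in\R^l$. Their local symbols have order $m$ in $(\xi,\lambda)$, and the smoothing remainders have kernels in $\mathcal S(\R^l,C^\infty(X\times X))$. The space $M^m_{\mathcal O}(X;\R^l)$ consists of the entire functions of $z$ with values in $L^m_{\rm cl}(X;\R^l)$ that belong to $L^m_{\rm cl}(X;\Gamma_\beta\times\R^l)$ for every $\beta$, locally uniformly in $\beta$. We need one fact about these classes. If $j,L\in\N$ and $A$ has order less than $-(n+j+L)$, then its kernel is $C^j$, and
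\begin{equation}\label{basic}
|D^\alpha_{\lambda,x,x'}A(\lambda;x,x')|\le C\langle\lambda\rangle^{-L},\qquad|\alpha|\le j,
\end{equation}
with $C$ bounded by a seminorm of $A$. Indeed, the local Fourier integrals for these derivatives converge absolutely with this bound.

\begin{Def}\label{adm}
Let $m\in\R$. A family $\tilde p(t,v,\tilde\tau,\tilde\zeta)$ of operators on $B\setminus Y$, where $(t,v)\in\Rp\times\Sigma$ and $(\tilde\tau,\tilde\zeta)\in\R^{1+d}$, is called \emph{admissible} if it is a finite sum of terms of the following two kinds.
\begin{itemize}
\item[(i)] In a wedge chart, $r^{-m}\phi\,\Op_y\op_{M}^{\gamma_1-n/2}(h_1)\,\phi'$, where $\phi,\phi'\in C_0^\infty(\Rp\times\R^q)$ are functions of $(r,y)$ and
\begin{gather*}
h_1=\tilde h_1(t,r,y,v,z,r\eta,r\tilde\tau,r\tilde\zeta),\\
\tilde h_1\in C^\infty\big(\Rp\times\Rp\times\R^q\times\Sigma,\,M^m_{\mathcal O}(X;\R^{q+1+d})\big).
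\end{gather*}
\item[(ii)] An element of $C^\infty(\Rp\times\Sigma,L^m_{\rm cl}(B\setminus Y;\R^{1+d}))$ whose kernel is supported in a fixed compact subset of $(B\setminus Y)^2$.
\end{itemize}
\end{Def}

The terms (i) are the families fixed in \cite{SW} immediately before Theorem 3.3; the covariable $\eta$ and the localisation in $y$ are suppressed in the notation there. The terms (ii) account for the interior of $B$.

\begin{Lem}\label{kN}
Let $\tilde p$ be admissible and $j\in\N$. For all sufficiently large $N$ the operator
\[
\int e^{i\theta\tilde\tau}(i\partial_{\tilde\tau})^N\tilde p(t,v,\tilde\tau,\tilde\zeta)\,\dbar\tilde\tau,\qquad\theta\in\R,
\]
has a kernel $k_N(t,v,\theta,\tilde\zeta;\x,\x')$ which is $C^j$ in all variables and satisfies
\begin{equation}\label{kest}
|D^\alpha k_N|\le C(rr')^j\langle\theta,\tilde\zeta\rangle^{-j},\qquad|\alpha|\le j,
\end{equation}
uniformly for $(t,v)$ in compact subsets of $\Rp\times\Sigma$.
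\end{Lem}

\begin{proof}
We first show that for all large $N$ the kernel of $\partial_{\tilde\tau}^N\tilde p$ is $C^j$ and
\begin{equation}\label{pest}
|D^\alpha\partial_{\tilde\tau}^N\tilde p(t,v,\tilde\tau,\tilde\zeta;\x,\x')|\le C(rr')^j\langle\tilde\tau,\tilde\zeta\rangle^{-j},\qquad|\alpha|\le j.
\end{equation}
For a term (ii) this is \eqref{basic} on the double of $\B$, since $r$ and $r'$ stay away from $0$.

For a term (i), let $f$ be the $N$-th derivative of $\tilde h_1$ in the argument occupied by $r\tilde\tau$. It has order $m-N$. On test functions Cauchy's theorem allows us to integrate over any line $\Gamma_\beta$. Up to a smooth density factor, the kernel is therefore
\[
r^{N-m}\,\frac{\phi(r,y)\phi'(r',y')}{r'}\int_{\R^q}\int_{\Gamma_\beta}e^{i(y-y')\eta}\Big(\frac{r'}r\Big)^{z}
f(t,r,y,v,z,r\eta,r\tilde\tau,r\tilde\zeta;x,x')\,\dbar z\,\dbar\eta .
\]
Put $Z=\langle\operatorname{Im}z,\eta,\tilde\tau,\tilde\zeta\rangle$. Since $r$ is bounded, $\langle\operatorname{Im}z,r\eta,r\tilde\tau,r\tilde\zeta\rangle\ge c\,rZ$. If $N-m>n+j+L$, then \eqref{basic} bounds the derivatives of $f$ of order at most $j$, at the point in question, by $Cr^{-L}Z^{-L}$. Each differentiation of the whole integrand, including the factors in front, costs at most a factor $C(rr')^{-1}Z$. After at most $j$ differentiations it is thus bounded by
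\[
C\,r^{N-m-\beta-L-j}\,(r')^{\beta-1-j}\,Z^{j-L}.
\]
Choose $\beta=2j+1$, $L=2j+q+2$ and $N\ge m+n+\beta+L+2j$. The bound is then at most $C(rr')^j\langle\tilde\tau,\tilde\zeta\rangle^{-j}\langle\operatorname{Im}z,\eta\rangle^{-q-2}$, and integration gives \eqref{pest}.

Now use \eqref{pest} with $2j+2$ in place of $j$. Under the Fourier integral, $\partial_\theta$ becomes a factor $i\tilde\tau$ and a factor $\theta$ becomes $i\partial_{\tilde\tau}$. For $l,|\alpha|\le j$ we obtain
\[
|\theta^lD^\alpha k_N|\le C(rr')^j\int\langle\tilde\tau\rangle^j\langle\tilde\tau,\tilde\zeta\rangle^{-2j-2}d\tilde\tau\le C(rr')^j\langle\tilde\zeta\rangle^{-j},
\]
which implies \eqref{kest}.
\end{proof}

\section{Corner spaces and flat Green symbols}

We recall the spaces of \cite[Section 2]{SW}, written out in charts. If $E$ is a Hilbert space with a strongly continuous group of isomorphisms $\{\varkappa_\delta\}_{\delta>0}$, then $\W^s(\R^l,E)$ is the completion of $\mathcal S(\R^l,E)$ in the norm
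\[
\Big\{\int\langle\eta\rangle^{2s}\|\varkappa_{\langle\eta\rangle}^{-1}\hat u(\eta)\|_E^2\,d\eta\Big\}^{1/2}.
\]
Uniform boundedness and the group law give an $M\ge0$ with
\begin{equation}\label{growth}
\|\varkappa_{\langle\eta\rangle}^{\pm1}\|_{\mathcal L(E)}\le C\langle\eta\rangle^M.
\end{equation}

Let $s,e\in\R$ and $\gamma=(\gamma_1,\gamma_2)\in\R^2$. Fix a finite partition of unity $\{\varphi_i\}$ on $\B$, subordinate to interior charts and wedge charts. To these two kinds of charts we attach, respectively, the model spaces and substitutions
\begin{align*}
E_i&=H^s(\R^{1+b}),&\Phi_\infty(t,\x)&=(t,[t]\x),\\
E_i&=\W^s(\R^{1+q}_{t,y},\K^{s,\gamma_1}(X^\wedge)),&\Phi_\infty(t,r,x,y)&=(t,[t]r,x,[t]y).
\end{align*}
In both cases let $\Phi_0(t,\x)=(-\log t,\x)$. The spaces $\mathcal H^{s,\gamma}(B^\wedge)$ and $H^{s,\gamma_1}_{\rm cone}(\R\times B)$ are the completions of $C_0^\infty(\R_+\times(B\setminus Y))$ and $C_0^\infty(\R\times(B\setminus Y))$ in the norms
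\begin{equation}\label{norms}
\|u\|_{(0)}=\sum_i\|(t^{\frac{b+1}2-\gamma_2}\varphi_iu)\circ\Phi_0^{-1}\|_{E_i},\qquad
\|u\|_{(\infty)}=\sum_i\|(\varphi_iu)\circ\Phi_\infty^{-1}\|_{E_i}.
\end{equation}
For a cut-off function $\omega(t)$, the space $\K^{s,\gamma;e}(B^\wedge)$ consists of all
\[
u=\langle t\rangle^{-e}\big(\omega u_0+(1-\omega)u_\infty|_{t>0}\big),\qquad u_0\in\mathcal H^{s,\gamma}(B^\wedge),\ u_\infty\in H^{s,\gamma_1}_{\rm cone}(\R\times B),
\]
normed by the infimum of $\|u_0\|_{(0)}+\|u_\infty\|_{(\infty)}$. We call these the \emph{corner spaces}. The space $C_0^\infty(\R_+\times(B\setminus Y))$ is dense in each of them. For the smooth base $X$ only interior charts and one weight occur, and the same construction with $e=0$ defines the space $\K^{s,\gamma_1}(X^\wedge)$ used above. It carries the group $\varkappa_\delta u(r,x)=\delta^{(n+1)/2}u(\delta r,x)$.

Put $\ell=t+t^{-1}+r^{-1}$. Let $\SO(B^\wedge)$ be the Fr\'echet space of smooth functions on $\R_+\times(B\setminus Y)$ with $\sup\ell^j|D^\alpha f|<\infty$ for all $j,\alpha$. The compactly supported functions are dense in it. The space $\SO(B^\wedge\times B^\wedge)$ is defined in the same way, with the weight $\ell(t,\x)+\ell(t',\x')$. We write $\langle u,f\rangle=\int uf\,dt\,d\x$.

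\begin{Lem}\label{emb}
For every corner space $H$ there is a continuous seminorm $\pi$ on $\SO(B^\wedge)$ such that
\begin{equation}\label{temp}
\|f\|_H\le\pi(f),\qquad|\langle u,f\rangle|\le\pi(f)\|u\|_H
\end{equation}
for all $f\in\SO(B^\wedge)$ and $u\in H$. Hence, for any two corner spaces $H,\tilde H$, passing from a kernel to its integral operator is a continuous map $\SO(B^\wedge\times B^\wedge)\to\mathcal L(H,\tilde H)$.
\end{Lem}

\begin{proof}
We begin with the model spaces. For $H^s(\R^{1+b})$, with test space $\mathcal S(\R^{1+b})$, the inequalities \eqref{temp} follow from Plancherel's formula. A smooth base involves no other model space. We may therefore treat that case first, and assume in the general case that \eqref{temp} holds for $\K^{s,\gamma_1}(X^\wedge)$ with a seminorm $\pi_X$. By \eqref{growth}, Plancherel's formula and the Cauchy--Schwarz inequality, it then holds for $\W^s(\R^{1+q},\K^{s,\gamma_1}(X^\wedge))$, with test space $\mathcal S(\R^{1+q},\SO(X^\wedge))$ and seminorm
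\[
C\Big\{\int\langle\eta\rangle^{2|s|+2M}\pi_X(\hat f(\eta))^2\,d\eta\Big\}^{1/2}.
\]

Next let $\Phi$ be $\Phi_0$ or $\Phi_\infty$, let $\varphi\in C^\infty(\B)$ have compact support in the $i$-th chart, and let $\nu$ be a real power of $t$ or of $[t]$. Extending $f$ by zero to $t\le0$, we set $Tf=(\nu\varphi f)\circ\Phi^{-1}$. Then $T$ maps $\SO(B^\wedge)$ continuously to the test space of $E_i$. Indeed, over $\operatorname{supp}\varphi$ the new coordinates and the reciprocal of the new $r$-coordinate are bounded by powers of $\ell$. So are the coefficients of the new coordinate vector fields, with all their derivatives. For $\Phi_\infty$ in a wedge chart these fields are
\[
\partial_t-\frac{\partial_t[t]}{[t]}(r\partial_r+y\partial_y),\qquad[t]^{-1}\partial_r,\qquad\partial_x,\qquad[t]^{-1}\partial_y .
\]
In an interior chart $\x$ takes the place of $(r,y)$, and $\Phi_0$ only replaces $\partial_t$ by $-t\partial_t$.

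Each summand in \eqref{norms} has the form $\|Tu\|_{E_i}$, so both norms satisfy the first inequality of \eqref{temp}. The Jacobian of $\Phi$ is a power of $t$ or of $[t]$. Substitution therefore gives $\langle\varphi_iu,f\rangle=\langle Tu,T'f\rangle$ with a map $T'$ of the same kind, and summation over $i$ gives the second inequality. Both extend from compactly supported functions by density. They pass to $H$ because multiplication by $\omega$, $1-\omega$ and $\langle t\rangle^{\pm e}$ is continuous on $\SO(B^\wedge)$.

For the last assertion, apply the second inequality to the kernel and its derivatives in the variables $(t',\x')$. This bounds every $\SO$-seminorm of the image of $u$ by $\|u\|_H$ times a seminorm of the kernel. Then apply the first inequality for $\tilde H$.
\end{proof}

On $B^\wedge$ we use the group $\kappa_\delta u(t,\x)=\delta^{(b+1)/2}u(\delta t,\x)$. Formal adjoints refer to $\K^{0,(0,0);0}(B^\wedge)=L^2(t^br^n\,dt\,d\x)$, where $\kappa_\delta$ is unitary. An operator function $A$ is \emph{homogeneous of order $\mu$} in a group of variables $\xi$ if $A(\delta\xi)=\delta^\mu\kappa_\delta A(\xi)\kappa_\delta^{-1}$ for all $\delta>0$. The class $S^\mu(\Sigma\times\R^d;H,\tilde H)$ consists of all $g\in C^\infty(\Sigma\times\R^d,\mathcal L(H,\tilde H))$ with
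\[
\|\kappa_{\langle\zeta\rangle}^{-1}\{\partial_v^\alpha\partial_\zeta^\beta g(v,\zeta)\}\kappa_{\langle\zeta\rangle}\|_{\mathcal L(H,\tilde H)}\le C\langle\zeta\rangle^{\mu-|\beta|}
\]
for all $\alpha,\beta$, locally uniformly in $v$. Such a symbol is \emph{classical} if there are smooth functions $g_{(\mu-j)}$ on $\Sigma\times(\R^d\setminus\{0\})$, homogeneous of order $\mu-j$ in $\zeta$, such that for every $J$ the difference $g-\sum_{j<J}g_{(\mu-j)}$ satisfies the estimates of order $\mu-J$ for large $|\zeta|$.

\begin{Def}
The space $R^\mu_G(\Sigma\times\R^d)_{\mathcal O}$ of \emph{flat Green symbols} consists of all $g$ such that $g$ and $g^*$ are classical elements of $S^\mu(\Sigma\times\R^d;H,\tilde H)$ for every pair of corner spaces $H,\tilde H$. We set $\sigma_2(g)=g_{(\mu)}$.
\end{Def}

Our criterion uses the parameter cone
\[
\Lambda=\{(\rho,\lambda,\zeta)\in\Rp\times\R_+\times\R^d:(\rho,\zeta)\ne0\}.
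\]

\begin{Lem}\label{crit}
Let $G(v,\rho,\lambda,\zeta)$ be homogeneous of order $\mu$ in $(\rho,\lambda,\zeta)\in\Lambda$, with kernel in $C^\infty(\Sigma\times\Lambda,\SO(B^\wedge\times B^\wedge))$. Then $g(v,\zeta)=G(v,1,[\zeta],\zeta)$ belongs to $R_G^\mu(\Sigma\times\R^d)_{\mathcal O}$, and
\begin{equation}\label{comp}
g_{(\mu-j)}(v,\zeta)=\frac1{j!}(\partial_\rho^jG)(v,0,|\zeta|,\zeta).
\end{equation}
\end{Lem}

\begin{proof}
By Lemma \ref{emb}, $G$ is smooth with values in $\mathcal L(H,\tilde H)$. Hence so is $g$, and only large $|\zeta|$ matters. There $g(v,\zeta)=G_1(v,1,\zeta)$, where $G_1(v,\rho,\zeta)=G(v,\rho,|\zeta|,\zeta)$ is smooth for $\rho\ge0$, $\zeta\ne0$. The derivative $A=\partial_v^\alpha\partial_\zeta^\beta\partial_\rho^JG_1$ is homogeneous of order $\mu-J-|\beta|$ in $(\rho,\zeta)$, so
\[
\kappa_{\langle\zeta\rangle}^{-1}A(v,\rho,\zeta)\kappa_{\langle\zeta\rangle}
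=\langle\zeta\rangle^{\mu-J-|\beta|}A\big(v,\rho/\langle\zeta\rangle,\zeta/\langle\zeta\rangle\big).
\]
For $0\le\rho\le1$, $|\zeta|\ge1$ and $v$ in a compact set, the argument on the right stays in a compact subset of the domain of $A$. Thus $\partial_\rho^JG_1$ satisfies the symbol estimates of order $\mu-J$, uniformly in $\rho\in[0,1]$. The case $J=0$ shows $g\in S^\mu$. Taylor's formula in $\rho$ on $[0,1]$, with integral remainder, shows that $g$ is classical with the components \eqref{comp}.

If $K$ is the kernel of $G$, then $G^*$ has the kernel $\overline{K(t',\x',t,\x)}\,(t'/t)^b(r'/r)^n$. So $G^*$ satisfies the same hypotheses, and the argument applies to $g^*$.
\end{proof}

\section{The Mellin-edge quantisation}

Let $\tilde p$ be admissible and $p(t,v,\tau,\zeta)=\tilde p(t,v,t\tau,t\zeta)$. From now on $\op_M$ stands for $\op_M^{\gamma_2-b/2}$ in the variable $t$. Let $h(t,v,w,\zeta)=\tilde h(t,v,w,t\zeta)$ be the holomorphic Mellin symbol attached to $p$ as in \cite[Theorem 3.2 and (3.1)]{SW}. Thus $\tilde h$ is smooth in $(t,v)\in\Rp\times\Sigma$ with values in the holomorphic Mellin symbols of the edge algebra over $B$, and
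\begin{equation}\label{MQ}
\op_M(h)(v,\zeta)=\Op_t\big(\psi(t'/t)\,p\big)(v,\zeta)
\end{equation}
for some $\psi\in C_0^\infty(\R_+)$ equal to $1$ near $1$. The symbol $h$ is part of the data of the theorem. Besides \eqref{MQ} we use only that, on test functions, $\tilde h$ is continuous in $t\ge0$ and polynomially bounded in $\operatorname{Im}w$, locally uniformly in $t$. For $\rho\ge0$ we set
\[
p_\rho=\tilde p(\rho t,v,t\tau,t\zeta),\qquad h_\rho=\tilde h(\rho t,v,w,t\zeta).
\]
For $\rho=1$ these are $p$ and $h$; for $\rho=0$ the coefficients are frozen at $t=0$.

Fix $\mu\in\R$, cut-off functions $\epsilon,\epsilon',\omega,\omega'$ and excision functions $\chi,\chi'$ with $\omega\prec\omega'$, $\chi\prec\chi'$ and $\omega+\chi=1$. Write $\omega_\zeta(t)=\omega(t[\zeta])$, and likewise for the other functions. The edge quantisation of $p$ and its principal edge symbol are
\begin{align*}
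a(v,\zeta)&=t^{-\mu}\epsilon\{\omega_\zeta\op_M(h)(v,\zeta)\omega'_\zeta+\chi_\zeta\Op_t(p)(v,\zeta)\chi'_\zeta\}\epsilon',\\
\sigma_2(a)(v,\zeta)&=t^{-\mu}\{\omega(t|\zeta|)\op_M(h_0)(v,\zeta)\omega'(t|\zeta|)\\
&\qquad\quad+\chi(t|\zeta|)\Op_t(p_0)(v,\zeta)\chi'(t|\zeta|)\},\qquad\zeta\ne0.
\end{align*}
Operator identities are proved on $C_0^\infty(\R_+\times(B\setminus Y))$. By density they persist for the continuous extensions to corner spaces.

\begin{Thm}[{Schulze and Wei \cite[Theorem 3.3]{SW}}]\label{main}
There is a $g\in R^\mu_G(\Sigma\times\R^d)_{\mathcal O}$ such that
\begin{align*}
a(v,\zeta)&=t^{-\mu}\epsilon\op_M(h)(v,\zeta)\epsilon'+g(v,\zeta),\\
\sigma_2(a)(v,\zeta)&=t^{-\mu}\op_M(h_0)(v,\zeta)+\sigma_2(g)(v,\zeta),\qquad\zeta\neq0.
\end{align*}
\end{Thm}

\begin{proof}
For $(\rho,\lambda,\zeta)\in\Lambda$ define
\begin{multline*}
G(v,\rho,\lambda,\zeta)=t^{-\mu}\epsilon(\rho t)\big\{\omega(\lambda t)\op_M(h_\rho)\omega'(\lambda t)\\
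+\chi(\lambda t)\Op_t(p_\rho)\chi'(\lambda t)-\op_M(h_\rho)\big\}\epsilon'(\rho t),
\end{multline*}
with all operators taken at $(v,\zeta)$. The two differences to be identified are
\begin{align*}
a-t^{-\mu}\epsilon\op_M(h)\epsilon'&=G(v,1,[\zeta],\zeta),\\
\sigma_2(a)-t^{-\mu}\op_M(h_0)&=G(v,0,|\zeta|,\zeta).
\end{align*}
Both assertions will therefore follow once $G$ satisfies the hypotheses of Lemma \ref{crit}.

Conjugation by $\kappa_\delta$ turns a multiplier $\varphi(t)$ into $\varphi(\delta t)$, and a substitution gives
\[
\kappa_\delta\Op_t(p_\rho)(v,\zeta)\kappa_\delta^{-1}=\Op_t(p_{\delta\rho})(v,\delta\zeta).
\]
The same rule holds for $\op_M(h_\rho)$ and for $\Op_t(\psi(t'/t)p_\rho)$. Hence $G$ is homogeneous of order $\mu$. The rule also shows that \eqref{MQ} holds for $p_\rho,h_\rho$ whenever $\rho>0$. By dominated convergence on test functions it holds for $\rho=0$ as well.

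Consequently, if $P_\rho$ denotes the distributional kernel of $\Op_t(p_\rho)(v,\zeta)$, then $\op_M(h_\rho)(v,\zeta)$ has the kernel $\psi(t'/t)P_\rho$. The kernel of $G$ is thus
\begin{equation}\label{K}
K=t^{-\mu}\epsilon(\rho t)\epsilon'(\rho t')\,F(\lambda t,\lambda t')\,P_\rho,
\end{equation}
where
\[
F(t,t')=\chi(t)\chi'(t')-\big(1-\omega(t)\omega'(t')\big)\psi(t'/t).
\]
Proposition \ref{kernel} below shows that $K$ has the required regularity.
\end{proof}

\section{The kernel of the left-over term}

In this section $\theta=1-t'/t$.

\begin{Lem}\label{F}
For every $N\in\N$ the function $F_N=\theta^{-N}F$ extends smoothly to $\R_+\times\R_+$ and is bounded together with each of its derivatives. It vanishes for $\min(t,t')\le c$, with some $c>0$.
\end{Lem}

\begin{proof}
Since $\omega+\chi=1$, we have
\[
F=\chi(t)\chi'(t')\big(1-\psi(t'/t)\big)-\psi(t'/t)\big\{\omega(t)(1-\omega'(t'))+\chi(t)(1-\chi'(t'))\big\}.
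\]
The first summand has the stated properties after division by $\theta^N$. Indeed, $t,t'\ge c$ on its support, and all $(s\partial_s)$-derivatives of $(1-s)^{-N}(1-\psi(s))$ are bounded on $\R_+$.

The expression in braces vanishes if $t,t'$ are both small or both large. So the second summand has compact support in $\R_+\times\R_+$. All derivatives of $1-\omega'$ vanish on the open set $\{\omega\ne0\}$, and all derivatives of $1-\chi'$ vanish on $\{\chi\ne0\}$. Hence the braces vanish at $t'=t$ together with all their $t'$-derivatives. By Taylor's formula their quotient by $(t-t')^N$ is smooth.
\end{proof}

\begin{Prop}\label{kernel}
The kernel \eqref{K} belongs to $C^\infty(\Sigma\times\Lambda,\SO(B^\wedge\times B^\wedge))$.
\end{Prop}

\begin{proof}
The substitution $\tilde\tau=t\tau$ gives
\[
P_\rho=t^{-1}\int e^{i\theta\tilde\tau}\tilde p(\rho t,v,\tilde\tau,t\zeta)\,\dbar\tilde\tau .
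\]
After pairing with test functions in $\x$ and $\x'$, this is the Fourier transform of a polynomially bounded function. Multiplication by $\theta^N$ therefore replaces $\tilde p$ by $(i\partial_{\tilde\tau})^N\tilde p$. Given $j$, choose $N$ as in Lemma \ref{kN}. Since $F=F_N\theta^N$ and $\theta$ is invariant under dilations,
\begin{equation}\label{KN}
K=t^{-\mu-1}\epsilon(\rho t)\epsilon'(\rho t')\,F_N(\lambda t,\lambda t')\,k_N(\rho t,v,\theta,t\zeta;\x,\x').
\end{equation}
In particular $K$ is $C^j$ in all variables and parameters.

Let $(v,\rho,\lambda,\zeta)$ vary in a compact subset of $\Sigma\times\Lambda$, so that $\rho+|\zeta|\ge c>0$. On the support of $K$ we have $t,t'\ge c$ by Lemma \ref{F}, and $\rho t\le C$ because of $\epsilon$. Thus \eqref{kest} applies uniformly. Moreover $t\le C(\rho t+|t\zeta|)\le C\langle t\zeta\rangle$ and $t'=(1-\theta)t$, whence
\[
t+t'\le C\langle\theta,t\zeta\rangle^2 .
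\]
On this support all derivatives of the inner functions $\rho t$, $\rho t'$, $\lambda t$, $\lambda t'$, $\theta$, $t\zeta$ in \eqref{KN} are $O(t+t')$. For any derivative of order $|\alpha|\le j$ in the variables and parameters, the chain rule now gives
\[
|D^\alpha K|\le C(t+t')^{|\mu|+|\alpha|}(rr')^j\langle\theta,t\zeta\rangle^{-j}
\le C(t+t')^{|\mu|+|\alpha|-j/2}(rr')^j .
\]
The function $K$ does not depend on $j$, and it vanishes for $\min(t,t')\le c$. Hence $K$ is smooth, and each of its derivatives in the parameters is locally bounded with values in $\SO(B^\wedge\times B^\wedge)$. By Taylor's formula in the parameters, $K$ is smooth with values in that space.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Smoothing contributions}

We close with two remarks on the hypotheses. The first relaxes the normalisation \eqref{MQ}.

\begin{Rem}\label{pert}
Theorem \ref{main} remains true if $\tilde h$ is replaced by $\tilde h+\tilde f$ for a flat smoothing Mellin symbol $\tilde f$. By this we mean that $\tilde f(t,v,w,\tilde\zeta)$ has a smooth kernel, entire in $w$, each derivative of which is $O((rr')^j\langle\operatorname{Im}w,\tilde\zeta\rangle^{-j})$ for all $j$, locally uniformly in $(t,v,\operatorname{Re}w)$.

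Indeed, $G$ stays homogeneous, and its kernel acquires the summand
\[
t^{-\mu}(t')^{-1}\epsilon(\rho t)\epsilon'(\rho t')\big(\omega(\lambda t)\omega'(\lambda t')-1\big)\,k(\rho t,v,t'/t,t\zeta),
\]
where $k(t,v,s,\tilde\zeta)=\int_{\Gamma_\beta}s^w\tilde f(t,v,w,\tilde\zeta)\,\dbar w$. Put $R=t/t'+t'/t+|t\zeta|$, and let the parameters vary in a compact set. Since $\beta$ is arbitrary, every derivative of $k$ is $O((rr')^jR^{-j})$ at the point in question, for all $j$. On the support of the summand we have $\max(t,t')\ge c$ and $t\le C\langle t\zeta\rangle$. So $t$, $t'$ and their reciprocals are $O(R^2)$, and each differentiation costs only a fixed power of $R$. The summand therefore belongs to $C^\infty(\Sigma\times\Lambda,\SO(B^\wedge\times B^\wedge))$, and Lemma \ref{crit} applies.
\end{Rem}

\begin{Rem}
If $Y\ne\emptyset$, arbitrary smoothing elements of the edge algebra can be admitted neither in $p$ nor in $h$. To see this, let $0\ne f\in C_0^\infty(B\setminus Y)$ and $Qu=r^A\int uf\,d\x$. For large $A$ this is a smoothing operator of the edge algebra with the weight interval $(-1,0]$ used in \cite{SW}. Consider
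\[
\tilde p=e^{-\tilde\tau^2-|\tilde\zeta|^2}Q\ \text{ with $h$ as in \eqref{MQ}},
\qquad\text{or}\qquad
\tilde p=0,\quad\tilde h=e^{w^2-|\tilde\zeta|^2}Q .
\]
By \eqref{K} and the formula in Remark \ref{pert}, in both cases the difference of the two quantisations is $g_0(\zeta)\otimes Q$ with a scalar operator $g_0(\zeta)$ on $\R_+$. For large $|\zeta|$ this operator is not zero, because the Fourier transform of a Gaussian has no zeros. The range of the difference thus contains a function $\phi(t)r^A$ with $\phi\neq0$.

Take $\gamma_1\ge A+(n+1)/2$. Then $\omega(r)r^A\notin\K^{0,\gamma_1}(X^\wedge)$. For large $s$, on the other hand, \eqref{growth} gives $\W^s(\R^{1+q},\K^{s,\gamma_1}(X^\wedge))\subset L^2(\R^{1+q},\K^{0,\gamma_1}(X^\wedge))$. So $\phi(t)r^A$ does not lie in every corner space, and the difference is not a flat Green symbol. The removal of smoothing terms which precedes \cite[Theorem 3.3]{SW} is therefore a hypothesis of that theorem, as it is of Theorem \ref{main}.
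\end{Rem}

\begin{thebibliography}{9}
\addcontentsline{toc}{section}{References}

\bibitem{CY} N. Couchet and R. Yuncken, \emph{On polyhomogeneous symbols and the Heisenberg pseudodifferential calculus}, arXiv:2210.15391.

\bibitem{DS} C. Debord and G. Skandalis, \emph{Adiabatic groupoid, crossed product by $\R_+^*$ and pseudodifferential calculus}, Adv. Math. \textbf{257} (2014), 66--91.

\bibitem{GSS} J.\,B. Gil, B.-W. Schulze and J. Seiler, \emph{Cone pseudodifferential operators in the edge symbolic calculus}, Osaka J. Math. \textbf{37} (2000), 221--260.

\bibitem{LS} R. Lauter and J. Seiler, \emph{Pseudodifferential analysis on manifolds with boundary -- a comparison of b-calculus and cone algebra}, in: Approaches to Singular Analysis, Oper. Theory Adv. Appl. \textbf{125}, Birkh\"auser, Basel, 2001, 131--166.

\bibitem{Ma} R. Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations \textbf{16} (1991), 1615--1664.

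\bibitem{Me} R.\,B. Melrose, \emph{The Atiyah--Patodi--Singer Index Theorem}, A K Peters, Wellesley, 1993.

\bibitem{S} B.-W. Schulze, \emph{Pseudo-Differential Operators on Manifolds with Singularities}, North-Holland, Amsterdam, 1991.

\bibitem{SV} B.-W. Schulze and A. Volpato, \emph{Green operators in the edge calculus}, Rend. Sem. Mat. Univ. Pol. Torino \textbf{66} (2008), no.~1; arXiv:math/0608792.

\bibitem{SW} B.-W. Schulze and Y. Wei, \emph{The Mellin-edge quantisation for corner operators}, Complex Anal. Oper. Theory \textbf{8} (2014), 803--841. Numbering refers to arXiv:1201.6525.

\end{thebibliography}
\end{document}
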